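# A short construction of compact Lyapunov functions for infinite-dimensional Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The key result of Beznea, Cornea and Röckner's *Potential theory of infinite dimensional Lévy processes* is the construction of excessive functions with compact level sets whose finiteness sets are invariant affine subspaces. They treat Brownian motion on an abstract Wiener space and, separately, Hilbert space valued Lévy processes with second moments. We give one short elementary proof for both cases. It works in any separable Banach space and needs no moments. We also recover their statements for their particular functions, and give a direct proof of their theorem on the Dirichlet problem.

## 1. Introduction

### Notation

Let $(E,\|\cdot\|)$ be a real separable Banach space. Let $(\nu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of Borel probability measures on $E$, with $\nu_0=\delta_0$. Put

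$$
P_tf(y)=\int f(y+w)\,\nu_t(dw),\qquad U_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt,\qquad \rho=\int_0^\infty e^{-t}\nu_t\,dt .
$$

Thus $\rho$ is a probability measure and $U_1f(y)=\int f(y+w)\,\rho(dw)$.

A Borel function $v:E\to[0,\infty]$ is *1-excessive* if $e^{-t}P_tv\uparrow v$ as $t\downarrow0$. Integrating in $t$ gives the resolvent form $\alpha U_{1+\alpha}v\uparrow v$ as $\alpha\to\infty$. Such a function is a *compact Lyapunov function* if its level sets $[v\le R]$, $R<\infty$, are compact.

Let $H$ be a Hilbert space continuously embedded in $E$, with closed unit ball $K$. For $\ell\in E'$ write $|\ell|_H=\sup_{h\in K}|\ell(h)|$ and $\hat\nu_t(\ell)=\int e^{i\ell}\,d\nu_t$.

For a Borel function $q:E\to[0,\infty]$ and $z\in E$, set

$$
E_q=[q<\infty],\qquad v_z(y)=(U_1q^2)(y-z).
$$

We are concerned with the following assertions, each for every $z\in E$.

**(a)** $v_z$ is a compact Lyapunov function and $[v_z<\infty]=E_q+z$.

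**(b)** $P_t1_{E_q+z}=1_{E_q+z}$ for all $t\ge0$.

**(c)** Let $X$ be a Markov process with transition function $(P_t)$ and càdlàg paths in $E$, started at $y\in E_q+z$. Almost surely, for every $T$, the set $\{X_t:t\le T\}$ lies in a compact subset of $E_q+z$. In particular, $X$ never leaves $E_q+z$ and is càdlàg there in the trace topology.

### Previous results

Beznea, Cornea and Röckner [2] work in two settings.

**(G)** $(E,H,\mu)$ is an abstract Wiener space and $\nu_t$ is the law of $\sqrt t\,Z$, where $Z$ has law $\mu$. So $\hat\nu_t(\ell)=\exp(-t|\ell|_H^2/2)$.

**(L)** $E$ is a Hilbert space, the embedding $H\subset E$ is dense and Hilbert–Schmidt, and $\hat\nu_t=e^{-t\psi}$, where $\psi$ is continuous and negative definite on $H$ with $\psi(0)=0$. Moreover,

$$
\int\ell^2\,d\nu_t\le C(1+t^2)|\ell|_H^2\quad\text{and}\quad\nu_t(H)=0\qquad(\ell\in E',\ t>0). \tag{1}
$$

For $x\in E\setminus H$ they define a $[0,\infty]$-valued norm $q_x$ which is finite on $H$ and infinite at $x$. Their main theorem states that $q=q_x$ satisfies (a) and (b) in setting (G) [2, Theorem 2.7], and (a), (b) and the last sentence of (c) in setting (L) [2, Theorem 3.4]. There, as here, the $E$-valued càdlàg process in (c) is given beforehand.

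The Gaussian case builds on Carmona [8] and on the earlier note [1]. The Lyapunov method is developed further in [3, 4, 5]. I know of no later simplification of the proof in [2].

### What is new

**Theorem 1.** *Assume that*

> **(A)** *the embedding $H\subset E$ is compact and, for each $t$, $\hat\nu_t(\ell)\to1$ as $|\ell|_H\to0$.*

*Let $x\in E\setminus H$. The function $q$ defined in (5) below satisfies (a), (b) and (c). The set $E_q$ is a Borel linear subspace with $H\subset E_q$ and $x\notin E_q$. It has a complete norm for which $H\subset E_q$ is continuous and $E_q\subset E$ is compact.*

Condition (A) clearly holds in (L), even without (1). It also holds in (G). Indeed, if $\ell_n\to0$ weak\*, then $\exp(-|\ell_n|_H^2/2)=\hat\mu(\ell_n)\to1$. So the adjoint of the embedding is compact, and hence so is the embedding. Condition (A) also covers processes without second moments, such as the stable processes with $\hat\nu_t(\ell)=\exp(-t|\ell|_H^\alpha)$, $0<\alpha<2$, on an abstract Wiener space. An extension to such subordinate processes was announced in [2].

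**Theorem 2.** *In settings (G) and (L), assertions (a), (b) and (c) also hold for the norm $q_x$ of [2].*

Theorem 1 is proved in Sections 2 and 3. The main change is to approximate $E$ by *distances* to finite-dimensional subspaces rather than by *projections* onto them. These distances decrease to zero at every point, whatever the measure. After truncation at 1 they also tend to zero in $L^2(\rho)$. This replaces the main ingredients of [2] as follows.

| Step | In [2] | In the proof of Theorem 1 |
|---|---|---|
| Excluding $x$ | Carmona's orthonormal basis | Hahn–Banach separation |
| Finite-dimensional approximation | Dudley–Feldman–Le Cam theorem in (G); a spectral basis in (L) | $\operatorname{dist}(y,F_n)\downarrow0$ |
| Integrability | A second abstract Wiener space and Fernique's theorem in (G); assumed moments in (L) | Bounded convergence |
| Paths | Fine continuity and [5, Theorem 5.2], which rests on Ray topologies | The maximal inequality |

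Section 4 proves Theorem 2, so that the statements of [2] are obtained word for word. Section 5, which is independent of the rest, proves the Dirichlet problem theorem of [2]. No result proved in [2] is used.

**Credit.** The formula $U_1q^2$ comes from [2], as does its comparison with $q^2$ by the triangle inequality, used there in setting (L). Compactly embedded subspaces of full measure are classical; see Buldygin [7] and Ostrovsky [12]. The latter also sums a rapidly decreasing sequence of seminorms, namely moduli of continuity in $C[0,1]$. Excluding a point by functionals that are small in measure is the idea behind Carmona's lemma [8]. The supermartingale argument is standard. The contribution here is the function (5), with the shorter proof and weaker hypotheses that it gives.

## 2. Averaging a subadditive function

Call $q:E\to[0,\infty]$ *admissible* if

- $q(0)=0$, $q(-y)=q(y)$ and $q(y+w)\le q(y)+q(w)$;
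- $[q\le R]$ is compact for every $R<\infty$;
- $m:=\|q\|_{L^2(\rho)}<\infty$.

**Lemma.** *Every admissible $q$ satisfies (a), (b) and (c).*

*Proof.* (a) Since $P_t$ commutes with translations, it suffices to treat $v=v_0$. We have

$$
e^{-t}P_tv=\int_t^\infty e^{-s}P_sq^2\,ds\ \uparrow\ v\qquad(t\downarrow0),
$$

so $v$ is 1-excessive. Take $L^2(\rho(dw))$-norms in the inequalities $q(y+w)\le q(y)+q(w)$ and $q(y)\le q(y+w)+q(w)$. This gives

$$
\sqrt v\le q+m,\qquad q\le\sqrt v+m. \tag{2}
$$

Hence $[v<\infty]=E_q$, and $[v\le R]$ lies in the compact set $[q\le\sqrt R+m]$. The function $q$ is lower semicontinuous, and by Fatou's lemma so is $v$. Thus $[v\le R]$ is closed, hence compact.

(b) We have $\int v\,d\nu_t=P_tv(0)\le e^tv(0)=e^tm^2<\infty$. So $\nu_t(E_q)=1$ for every $t$. Since $E_q$ is an additive group, $1_{E_q+z}(y+w)=1_{E_q+z}(y)$ for all $y\in E$ and $w\in E_q$. Integrate against $\nu_t(dw)$.

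(c) By (a) and the Markov property, $e^{-t}v_z(X_t)$ is a nonnegative supermartingale with initial value $v_z(y)<\infty$. Let $S$ be its supremum over rational $t\ge0$. The maximal inequality gives $\mathbb P^y(S>R)\le v_z(y)/R$, so $S<\infty$ almost surely. For rational $t\le T+1$, the point $X_t$ then lies in the compact set $[v_z\le Se^{T+1}]\subset E_q+z$. For $t\le T$, both $X_t$ and $X_{t-}$ are limits of such points, so they lie in the same set. ∎

## 3. Proof of Theorem 1

**Separating $x$ from $H$.** The ball $K$ is weakly compact, hence closed in $E$, and so it is compact by (A). It is convex and symmetric, and $x\notin nK$ for every $n\ge1$. The Hahn–Banach theorem gives $\ell_n\in E'$ with

$$
\ell_n(x)=1,\qquad |\ell_n|_H\le 1/n. \tag{3}
$$

For each real $a$, condition (A) and bounded convergence give

$$
\int e^{ia\ell_n}\,d\rho=\int_0^\infty e^{-t}\hat\nu_t(a\ell_n)\,dt\to1 .
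$$

So $\ell_n\to0$ in law under $\rho$, hence in $\rho$-probability.

**Definition of $q$.** Choose finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ whose union is dense in $E$. Define continuous seminorms

$$
s_n(y)=\frac{\|y\|}{n}+\operatorname{dist}(y,F_n)+|\ell_n(y)|.
$$

The first two terms decrease to $0$ pointwise, and uniformly on $K$ by Dini's theorem. Therefore $s_n\to0$ in $\rho$-probability and uniformly on $K$. By bounded convergence we can choose $n_1<n_2<\cdots$ with

$$
\|1\wedge s_{n_j}\|_{L^2(\rho)}\le2^{-j},\qquad \sup_K s_{n_j}\le2^{-j}. \tag{4}
$$

Set

$$
q=\sum_{j\ge1}\,1\wedge s_{n_j}. \tag{5}
$$

**Admissibility.** Each summand is continuous, even and subadditive, and vanishes at $0$. So $q$ is lower semicontinuous, even and subadditive, and $q(0)=0$. By (4), $\|q\|_{L^2(\rho)}\le1$.

Suppose $q(y)\le R$, and let $J>R$ be an integer. One of the first $J$ summands is at most $R/J<1$. So $s_{n_j}(y)\le R/J$ for some $j\le J$, and therefore

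$$
\|y\|\le n_J,\qquad \operatorname{dist}(y,F_{n_J})\le R/J .
$$

Thus the closed set $[q\le R]$ is bounded and lies arbitrarily close to finite-dimensional subspaces. It is totally bounded, hence compact. The Lemma now gives (a), (b) and (c).

**The space $E_q$.** Put $N=\sum_j s_{n_j}$. Then $E_q=[N<\infty]$, which is a Borel linear subspace. By (3), $N(x)=\infty$. By (4), $N\le1$ on $K$, so $H\subset E_q$ continuously. Since $[N\le1]\subset[q\le1]$, the embedding $E_q\subset E$ is compact.

Finally, $N\ge\|\cdot\|/n_1$, so an $N$-Cauchy sequence $(y_k)$ has a limit $y$ in $E$. By lower semicontinuity, $N(y_k-y)\le\liminf_iN(y_k-y_i)\to0$ as $k\to\infty$. Hence $(E_q,N)$ is complete. ∎

The polarity of $H$ [2, Proposition 4.8] follows, now without moments.

**Corollary.** *Assume (A) and $\nu_t(H)=0$ for all $t>0$. Let $X$ be as in (c), with any starting point. Almost surely, $X_t\notin H$ for all $t>0$.*

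*Proof.* Let $\Gamma$ be the event that $\inf\{\operatorname{dist}(X_t,nK):t\in\mathbb Q\cap[0,n]\}>0$ for every $n$. On $\Gamma$ the path never meets $H=\bigcup_n nK$. For $x\notin H$, the coset $E_q+x$ of Theorem 1 is disjoint from $H$, so (c) gives $\mathbb P^x(\Gamma)=1$. For $h\in H$ and $\varepsilon>0$ we have $\mathbb P^h(X_\varepsilon\in H)=\nu_\varepsilon(H)=0$. Apply the Markov property at time $\varepsilon$ and let $\varepsilon\downarrow0$. ∎

## 4. The particular norms of [2]

This section is needed only if one wants the function $q_x$ of [2] in place of (5).

### Definition

Identify $E'$ with a dense subspace of $H$. Fix an orthonormal basis $(e_n^x)_{n\ge1}\subset E'$ of $H$ which separates the points of $E$ and satisfies $e_n^x(x)\ge2^{n/2}$. Then

$$
q_x=(r^2+\gamma^2)^{1/2},\qquad \gamma(y)=\sum_{n\ge1}2^{-n/2}|e_n^x(y)|,
$$

where $r$ depends on the setting.

In (L),

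$$
r(y)^2=\sum_n\alpha_n\lambda_n\,e_n(y)^2 .
$$

Here $(e_n)\subset E'$ is an orthonormal basis of $H$ diagonalising the embedding, so that the numbers $\sqrt{\lambda_n}\,e_n(y)$ are the coordinates of $y$ in an orthonormal basis of $E$. The weights satisfy $0<\alpha_n\uparrow\infty$ and $\sum\alpha_n\lambda_n<\infty$.

In (G),

$$
r(y)^2=\sum_{n\ge0}2^n\|Q_{n+1}y-Q_ny\|^2 .
$$

Here $Q_0=0$, and $(Q_n)_{n\ge1}$ is a subsequence of the projections $\Pi_ky=\sum_{i\le k}e_i^x(y)e_i^x$ such that

$$
\sup_{h\in K}\|h-Q_nh\|\le2^{-n},\qquad \mu\{y:\|y-Q_ny\|>2^{-n}\}\le2^{-n}. \tag{6}
$$

### Proof of Theorem 2

By the Lemma it suffices to show that $q_x$ is admissible. The elementary estimates below are essentially those in [2].

The function $q_x$ is a lower semicontinuous $[0,\infty]$-valued seminorm. In both settings $\|\ell\|_{L^2(\rho)}\le c|\ell|_H$, with $c=1$ in (G) and $c=\sqrt{3C}$ in (L). Hence $\gamma\in L^2(\rho)$. It remains to show that $r\in L^2(\rho)$ and that the sets $[r\le R]$ are totally bounded.

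*Setting (L).* We have $\int r^2\,d\rho\le c^2\sum\alpha_n\lambda_n<\infty$. The set $[r\le R]$ is an ellipsoid with semi-axes $R\alpha_n^{-1/2}\to0$, so it is totally bounded.

*Setting (G).* By Cauchy–Schwarz,

$$
\sum_{k\ge n}\|Q_{k+1}y-Q_ky\|\le2^{(1-n)/2}r(y).
$$

So if $r(y)<\infty$, then $Q_ny$ converges. The limit is $y$, because the $e_i^x$ separate points. Hence $\|y-Q_ny\|\le2^{(1-n)/2}r(y)$ for all $n\ge0$, and $[r\le R]$ is totally bounded.

By (6) and the Borel–Cantelli lemma, $r<\infty$ $\mu$-almost everywhere. Square integrability follows from Fernique's rotation argument [10], which we include. Let $Z,Z'$ be independent with law $\mu$. Then $(Z\pm Z')/\sqrt2$ are also independent with law $\mu$. Put $p(u)=\mu[r>u]$ and choose $a>0$ with $p(a)\le1/20$.

Let $u\ge a$. If $r(Z)>3u$ and $r(Z')\le a$, then $r\big((Z\pm Z')/\sqrt2\big)>u$ for both signs. Therefore

$$
\tfrac{19}{20}\,p(3u)\le p(u)^2\le\tfrac1{20}\,p(u).
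$$

It follows that $p(3^ka)\le19^{-k}$. Since $9<19$, we get $\int r^2\,d\mu<\infty$. By scaling, $\int r^2\,d\rho=\int_0^\infty te^{-t}\,dt\int r^2\,d\mu<\infty$. ∎

### Existence of the data defining $q_x$

For completeness we check that the choices above can be made. The sequences $e_n,\lambda_n$ in (L) come from the spectral theorem, and the $\alpha_n$ exist because $\sum\lambda_n<\infty$.

*Carmona's basis.* Take a sequence $(u_k)\subset E'$ separating the points of $E$; it is total in $H$. Note that $\dim H=\infty$, since $H$ is dense and $x\notin H$. Suppose $e_1^x,\dots,e_{2i}^x$ have been chosen. Let $u$ be the unit vector obtained by Gram–Schmidt from the first $u_k$ outside their span.

With $\ell_n$ as in (3), let $w_n\in E'$ be the component of $\ell_n$ orthogonal to $e_1^x,\dots,e_{2i}^x,u$. Then $|w_n|_H\to0$ and $w_n(x)\to1$. So $w=w_n/|w_n|_H$ has $w(x)$ as large as we wish, and for large $n$ we may take $(w\pm u)/\sqrt2$ as the next two vectors. The span of the resulting sequence contains every $u_k$, as required.

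*The subsequence in (6).* Compactness of the embedding gives $\sup_{h\in K}\|h-\Pi_kh\|\to0$. The rotation argument applied to $\|\cdot\|$ shows that $Z$ is Bochner integrable. Testing with $\ell\in E'$ shows that $\Pi_kZ=\mathbb E[Z\mid e_1^x(Z),\dots,e_k^x(Z)]$. By the martingale convergence theorem for Bochner conditional expectations, $\Pi_kZ$ converges almost surely in $E$. The limit is $Z$, because the $e_i^x$ separate points. Hence (6) holds along a subsequence.

## 5. The Dirichlet problem

The last section of [2] proves the theorem below by a monotone class argument, using a result of Cornea [9] on series. One approximation suffices. We keep Cornea's idea of controlling the error by a weighted series, and combine it with the classical Vitali–Carathéodory majorant.

In setting (G), let $W$ be the Brownian motion. Let $V\subset E$ be open and *strongly regular*: each $b\in\partial V$ is the vertex of a cone disjoint from $V$, where a cone is the closed convex hull of $b$ and a closed ball not containing $b$. Let $\tau$ be the exit time from $V$, and put $H^Vf(y)=\mathbb E^y[f(W_\tau);\tau<\infty]$ for $y\in V$.

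Like [2], we start from Gross's theorem for continuous data [11, Corollary 1.2 and Remark 3.4]:

$$
\lim_{V\ni y\to b}H^V\varphi(y)=\varphi(b)\qquad(\varphi\in C_b(\partial V),\ b\in\partial V). \tag{7}
$$

**Theorem 3** ([2, Theorem 5.3]). *Let $\lambda$ be a finite measure on $V$ and $\hat\lambda=\lambda\circ H^V$. Let $f:\partial V\to[0,\infty]$ be Borel and $\hat\lambda$-integrable. There is a Borel function $g\ge0$ on $\partial V$ such that $k=H^Vg$ is $\lambda$-integrable and the following hold.*

*The set $M=[k=\infty]$ is $\lambda$-null, and it is finely closed and $\lambda$-polar for the Brownian motion killed at $\tau$. The function $H^Vf$ is finite on $V\setminus M$. For every $A\subset V\setminus M$ and $b\in\partial V\cap\overline A$, with limits taken as $A\ni y\to b$:*

1. *if $\limsup k(y)<\infty$, then $f(b)<\infty$ and $H^Vf(y)\to f(b)$;*
2. *if $k(y)\to\infty$, then $H^Vf(y)/(1+k(y))\to0$.*

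*Proof.* Choose $f_n\in C_b(\partial V)$ with $\int|f-f_n|\,d\hat\lambda\le4^{-n}$. The integrable function $\sum_n2^n|f-f_n|$ has an integrable lower semicontinuous majorant $g$. To obtain one, write the function as $\sum c_i1_{B_i}$ with $c_i>0$, and enlarge the Borel sets $B_i$ to open sets by outer regularity.

Put $k=H^Vg$. Then $\int k\,d\lambda=\int g\,d\hat\lambda<\infty$, and

$$
|f-f_n|\le2^{-n}g\ \text{ on }\partial V,\qquad |H^Vf-H^Vf_n|\le2^{-n}k\ \text{ on }V. \tag{8}
$$

In particular $0\le H^Vf\le\sup|f_n|+2^{-n}k$ for every $n$. This proves finiteness off $M$ and assertion 2.

For assertion 1, let $c=\limsup k(y)<\infty$. The function $g$ is the supremum of its bounded continuous minorants, so (7) gives $g(b)\le c$. By (7) and (8), $f(b)$ is finite and

$$
\limsup|H^Vf(y)-f(b)|\le2^{-n}c+2^{-n}g(b)\le2^{1-n}c .
$$

Let $n\to\infty$.

Finally, $k$ is excessive for the killed process, since

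$$
\mathbb E^y[k(W_t);t<\tau]=\mathbb E^y[g(W_\tau);t<\tau<\infty]\ \uparrow\ k(y)\qquad(t\downarrow0).
$$

Excessive functions are finely continuous and almost surely right continuous along paths [6, Chapter II]. So $M$ is finely closed, and by the maximal inequality it is almost surely not hit from any point where $k<\infty$. As $\lambda(M)=0$, the set $M$ is $\lambda$-polar. ∎
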